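# Sharp laws and size limits for directed chaotic transport on a driven closed helix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytical theory of a charged particle on a toroidal helix with $M$ windings in a time-periodic electric field. Simulations have shown that a weak linearly polarized field creates two separate chaotic seas, each moving by about one winding per period. We prove that these seas exist for scaled amplitudes $\epsilon$ between orders $M^{-2}$ and $(\ln M)^{-2}$, and we locate their edges to second order in $\sqrt\epsilon$. On long helices their transport velocity is $1+\gamma\epsilon+o(\epsilon)$ windings per period, with an explicit constant $\gamma>0$ that does not depend on the geometry. We then show that the two polarizations differ fundamentally. A circularly polarized field separates the two directions of motion below a threshold common to all helices. For a linearly polarized field of any strength, the separation is lost on long thin helices whose winding is even slightly nonuniform. Finally, we prove that the trapping seen in strong circularly polarized fields persists on long helices at all large amplitudes.

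## I. Introduction

Confinement to a helix turns simple forces into complicated ones, because only their tangential component acts. Repelling charges can form bound states [1], and a homogeneous field can depin a crystal [2] or transfer particles between equilibria [3].

Siemens and Schmelcher [4] simulated one particle on a toroidal helix in a periodic field. For weak linear polarization they found that the chaotic sea splits into two mirror images. The trajectories in these seas, called Type III, advance by about one winding per period, although the symmetries that forbid a net current [5] are intact. The velocity appeared insensitive to the amplitude, and the split-up appeared insensitive to the winding number. For circular polarization they found a similar split-up, and a second one at large amplitude. A later study [6] added a static potential and derived the linear stability of two fixed points. To our knowledge, the seas themselves have been treated only numerically.

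Several general ideas bear on this problem. A slowly pulsating separatrix produces chaos in the region that it sweeps [7, 8], while away from separatrices the adiabatic invariant is conserved forever [9]. The velocity of a layer follows from its bounding tori by a sum rule [10], and adiabatic theory has been used to compute ratchet currents [11]. Passage through resonances destroys adiabatic invariance [12], and invariant tori can be excluded by showing that trajectories on them would cross [13]. We use all of these ideas.

In this work we show that a Type-III sea is the region swept by a resonance which opens and closes as the particle circles the torus. This gives a proof of the split-up, together with the edges and the velocity of the seas (Theorem 1). We then identify a mechanism that removes the split-up on long helices (Theorem 2), and show that it is absent for circular polarization (Theorem 3).

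Section II introduces the model and two lemmas. Sections III and IV treat linear and circular polarization, and Sec. V contains our conclusions.

## II. A Particle on a Driven Toroidal Helix

A particle of mass $m$ and charge $q$ moves on the curve

$$
\mathbf r(u)=\Big((R+r\cos\chi)\cos\tfrac uM,\ (R+r\cos\chi)\sin\tfrac uM,\ r\sin\chi\Big),\qquad \chi=u+\beta\sin 2u. \tag{1}
$$

Here $R=Ma>r$, the pitch is $2\pi a$, $M\ge2$, and $|\beta|<1/2$. The helix of Ref. [4] is the case $\beta=0$. For $\beta\neq0$ the curve is wound nonuniformly on the same torus.

Let $2\pi\lambda$ be the length of one winding. We measure the arc length $x$ in units of $\lambda$, and time in units of the inverse driving frequency $1/\omega$. With the unit tangent $\mathbf T$, the equation of motion is

$$
\ddot x=-\mathcal E\,\hat{\mathbf E}(t)\cdot\mathbf T(x),\qquad \mathcal E=\frac{qE}{m\omega^2\lambda}>0. \tag{2}
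$$

Linear polarization means $\hat{\mathbf E}=(\cos t,0,0)$, and circular polarization means $\hat{\mathbf E}=-(\cos t,\sin t,0)$. We write $v=\dot x$ and $\theta=x/M$. The velocity $v=1$ is one winding per period, or $2\pi$ in the units of Ref. [4]. Angular brackets denote averages.

A *barrier* is the invariant torus generated by a noncontractible invariant curve of the stroboscopic map. No trajectory can cross it. We use four classical results.

* **Birkhoff** [13, 14]. Let a Hamiltonian be periodic in angle and time and uniformly convex in the momentum, with bounded second derivatives. Then every noncontractible invariant curve of its period map is a Lipschitz graph. In particular, two trajectories on it never have the same angle at the same time. A momentum band containing no such curve is crossed by some trajectory.
* **Moser** [15]. Let a map of an annulus of given width be sufficiently $C^5$-close to $(\varphi,\varrho)\mapsto(\varphi+\varrho+\text{const},\varrho)$. If every noncontractible curve meets its image, the map has a noncontractible invariant curve. The last condition holds for Hamiltonian period maps.
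* **Neishtadt** [16]. Let $\mathcal H$ be time-periodic, and analytic and bounded in a fixed complex domain. For small $\nu$, iterated averaging turns $\nu\mathcal H$ into $\nu(h+\mathcal R)$, with $h$ independent of time and $\mathcal R=O(\exp(-\text{const}/\nu))$. The transformation is periodic, exact canonical, and $O(\nu)$-close to the identity.
* **Angenent** [17]. An area-preserving twist map of an annulus with zero topological entropy has a noncontractible invariant curve for every rotation number between those of its boundaries.

A barrier is thus a graph $v=V(x,t)$, and $V_t+VV_x$ equals the force in Eq. (2). This force has zero time average, so

$$
c=\langle V^2/2\rangle_t \tag{3}
$$

does not depend on $x$. We call $c$ the *level* of the barrier.

**Lemma 1.** *Put $N=M$ for linear and $N=1$ for circular polarization, and let $\varrho=2\pi N/v$. There is an absolute constant $\mathcal E_0>0$ such that, for $N^2\mathcal E\le\mathcal E_0$, every unit interval of $\varrho$ within $1/4\le|v|\le4$ contains a barrier.*

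*Proof.* Put $\tau=t$ for linear and $\tau=t-x/M$ for circular polarization. The force is then $2\pi N$-periodic in $x$, and sinusoidal in $\tau$ with amplitude at most $\mathcal E$. With $x/N$ as time, the system is Hamiltonian with momentum $v^2/2$, and

$$
\tau'=\varrho/2\pi+\text{const},\qquad \varrho'=-2\pi N^2v^{-3}\ddot x .
$$

The period map is $O(N^2\mathcal E)$-close in $C^5$ to a shear, with absolute constants. Moser's theorem applies to the middle half of the interval. ∎

The second lemma is a version of Arnold's theorem [9] that can be used close to a separatrix. Given a parameter $\eta\in(0,1)$, we call a family of functions *tame* if each of its $C^j$ norms is at most a constant times a power of $1/\eta$.

**Lemma 2.** *Let $h(J,\psi,\theta)+\mathcal R(J,\psi,\theta)$ be a Hamiltonian that is $2\pi$-periodic in $\theta=\delta s$, where $s$ is time. Suppose that for each fixed $\theta$, $h$ has action-angle variables $(I,\varphi)$ on $|I-I_*|\le\eta$, with energy $e(I,\theta)$. Assume that this transformation, its inverse, $e$, $1/e_I$ and $1/\langle e_{II}\rangle_\theta$ are tame, and that $\mathcal R$ and its derivatives in $J,\psi$ are $O(\delta^{10})$. Then there is $\alpha_0\in(0,1/4]$ such that, for small $\delta$ and $\eta\ge\delta^{\alpha_0}$, the region $|I-I_*|<\eta$ contains an invariant torus separating its two boundaries.*

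*Proof.* With $\theta$ as time, and apart from $\delta^{-1}\mathcal R$, the Hamiltonian has the form

$$
\delta^{-1}e(I,\theta)+e_1(I,\theta)+\delta^jP(I,\varphi,\theta)
$$

with $j=0$ and tame $e_1,P$. Solve $e_IG_\varphi=P-\langle P\rangle_\varphi$. The transformation generated by $\delta^{j+1}G$ restores this form with $j+1$ in place of $j$. After nine steps all terms depending on $\varphi$, including $\delta^{-1}\mathcal R$, are $\delta^9$ times a function that is tame in $I,\varphi$.

The integrable part advances $\varphi$ in one period by $\varrho(I)=\int_0^{2\pi}(\delta^{-1}e_I+\partial_Ie_1)\,d\theta$. Both $\delta\varrho'$ and its reciprocal are tame.

We subtract the integrable motion from $\varphi$ and use $\varrho$ as radial coordinate. This costs at most a factor $\delta^{-1}$ for each of six derivatives of the Hamiltonian, and one more for the radial rescaling. The period map therefore differs from a shear, in $C^5$, by $\delta^2$ times a tame bound.

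Only finitely many tame bounds have occurred. Choose $\alpha_0$ so that all of them are $O(\delta^{-1/2})$. Then the transformations move $I$ by much less than $\eta$, the range of $\varrho$ is large, and Moser's theorem applies. ∎

## III. Dynamics for Linear Polarization

Lemma 1 already separates the two directions of motion on every helix, once the field is weak enough. We now describe the chaotic seas, which form at much larger amplitudes.

Let $f(x)=\cos\chi(u(x))$ and $f_1=2\langle f\cos x\rangle$. Since $f$ is even and decreases on $(0,\pi)$, we have $f_1>0$. For $\beta=0$, $f_1=1+O(1/M)$. Define

$$
\epsilon=\frac{\mathcal E rf_1}{2\lambda},\qquad \nu=\sqrt\epsilon,\qquad \delta=\frac1{M\nu}. \tag{4}
$$

We also need the action and frequency of a rotating pendulum with energy $e\ge|\cos\theta|$,

$$
Q(e,\theta)=\Big\langle\sqrt{2(e-\cos\theta\cos\psi)}\Big\rangle_\psi,\qquad \Omega=1/Q_e. \tag{5}
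$$

On the separatrix, $Q=Q_0\sqrt{|\cos\theta|}$ with $Q_0=4/\pi$. Let $e_0(\theta)$ solve $Q(e_0,\theta)=Q_0$, and put

$$
\gamma=\frac\pi4\big\langle(1-e_0)\,\Omega(e_0,\theta)\big\rangle_\theta. \tag{6}
$$

Jensen's inequality gives $8/\pi^2\le e_0\le1$ and $\Omega(e_0,\theta)\le Q_0$, with strict inequalities for almost all $\theta$. Hence $0<\gamma<1-8/\pi^2$.

**Theorem 1.** *Fix $r/a$ and $\beta$. There are constants $L,\alpha>0$ with the following property. Whenever*

$$
\frac LM\le\sqrt\epsilon\le\frac1{L\ln M}, \tag{7}
$$

*there are two disjoint barriers $\mathcal T_\pm$, enclosing a region $Z$, such that:*

*(a) $Z$ contains no further barrier and carries positive topological entropy. All its trajectories satisfy $|v-1|\le3\sqrt\epsilon$ at all times.*

*(b) The levels of $\mathcal T_\pm$ are*

$$
c_\pm=\frac12\pm\frac4\pi\sqrt\epsilon+\epsilon+O\big(\epsilon^{5/4}+\sqrt\epsilon\,\delta^\alpha\big). \tag{8}
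$$

*(c) The transport velocity, defined as the phase-space average of $v$ over $Z$, is*

$$
\bar v=1+\gamma\epsilon+o(\epsilon)+O\big(\sqrt\epsilon\,\delta^\alpha\big). \tag{9}
$$

Time reversal gives a second sea with velocity $-\bar v$. The terms containing $\delta$ are always small compared with the width of the sea, and they are $O(\epsilon^{5/4})$ once $\epsilon\ge M^{-\alpha}$.

*Proof.* For large $L$, condition (7) makes $\epsilon$, $\delta$ and $1/M$ small. We set $\alpha=4\alpha_0/5$ and

$$
\sigma=\epsilon+1/M,\qquad \xi=\epsilon^{3/4}+\delta^\alpha,\qquad \eta=\xi^{5/4}.
$$

Then $\eta\ge\delta^{\alpha_0}$, $\sigma+\delta^{1/2}\ll\eta$, and $\eta\ln(1/\eta)\ll\xi$.

*Step 1: Reduction to a pulsating pendulum.* Equation (2) reads $\ddot x=\epsilon\,\Phi(x,\theta)\cos t$, where

$$
\Phi=-\frac2{f_1}\Big[f'(x)\cos\theta-\frac ar\,u'(x)\sin\theta\Big]+O(1/M).
$$

This function is $2\pi$-periodic in both arguments and analytic uniformly in $M$. As in accelerator theory, we use the position as time. Put

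$$
\psi=x-t,\qquad v=1+\nu y,\qquad J=\frac{v^2-1}{2\nu}=y+\frac\nu2y^2 .
$$

For $v>0$, the exact equations are $d\psi/dx=1-1/v$ and $dJ/dx=\nu\Phi\cos(x-\psi)$. Their Hamiltonian is $\nu\mathcal H$, with

$$
\mathcal H=\tfrac12y(J)^2+\Phi(x,\theta)\sin(x-\psi).
$$

At fixed $\theta$, the $x$-average of the last term is $\cos\theta\cos\psi+O(1/M)$. Here we used that $f$ is even and that $u'$ is $\pi$-periodic up to $O(1/M)$.

We apply Neishtadt's theorem, counting $\theta$ among the slow variables, since $d\theta/dx=\nu\delta$. The first averaging step shifts $J$ by $\nu$ times a function of $(\psi,\theta,x)$ with zero $x$-average. The terms of order $\nu$ that it creates also have zero average, so the averaged Hamiltonian changes only by $O(\nu^2)$. In the time $s=\nu x$ we obtain, for $|J|\le5$,

$$
H=h+\mathcal R,\qquad h=\tfrac12y(J)^2+\cos\theta\cos\psi+O(\sigma),\qquad \theta=\delta s. \tag{10}
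$$

The upper bound in (7) gives $\mathcal R=O(M^{-10})=O(\delta^{10})$. The estimates also hold for derivatives in the slow variables. We extend $H$ convexly to all $J$.

Barriers in this region correspond to invariant graphs of $H$. Since the transformation is exact, their action $I=\langle J\rangle_\psi$ obeys

$$
c=\tfrac12+\nu I. \tag{11}
$$

These graphs have a common Lipschitz constant. Indeed, the slope $\ell=\Delta J/\Delta\psi$ between two trajectories satisfies $d\ell/ds\le C(1+|\ell|)-\ell^2/2$. A large slope would blow up forward or backward in time, and the trajectories would cross.

*Step 2: Barriers just outside the swept region.* Write $A=|\cos\theta|$. For $e\ge\max(A,1/4)$ and small $\Delta>0$, Eq. (5) gives $Q_e(e+\Delta,\theta)\le C\ln(1/\Delta)$. Therefore

$$
0\le Q(e+\Delta,\theta)-Q(e,\theta)\le C\Delta\ln(1/\Delta). \tag{12}
$$

Let $\max(A+\eta,1/2)\le e\le2$. At fixed $\theta$, the set $h=e$ consists of two graphs, on which $|h_J|\ge\sqrt\eta/2$. Without the $O(\sigma)$ term in (10), we would have $\langle y\rangle=\pm Q$ and $\langle y^2/2\rangle=e$ on them. By (12), their actions $I_\pm$ thus satisfy

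$$
\pm I_\pm=Q(e,\theta)\pm\nu e+o(\xi). \tag{13}
$$

At the lower end of the energy range, the right side is at most $Q_0\pm\nu+o(\xi)$. At $e=2$ it is at least $\sqrt2-o(1)$, and $\sqrt2>Q_0$. Hence all actions within $\eta$ of

$$
I_*^\pm=\nu\pm(Q_0+\xi)
$$

occur for every $\theta$. The bound on $h_J$ and the implicit function theorem show that the action-angle variables, $e$ and $1/e_I$ are tame. Differentiating the action twice and using Jensen's inequality gives

$$
e_{II}=\frac{\langle h_{JJ}|h_J|^{-3}\rangle_\psi}{\langle|h_J|^{-1}\rangle_\psi^3}\ge\frac12 .
$$

Lemma 2 now yields barriers $\mathcal K_\pm$ with actions $I_*^\pm+O(\eta)$. At each of their points, the value $e=h$ satisfies

$$
Q(e,\theta)=Q_0\pm\nu(1-e)+O(\xi). \tag{14}
$$

*Step 3: No barrier enters the swept region.* Let $\hat h=y^2/2+\cos\psi$, and let $D$ be the set $\hat h<1-\eta$ in the section $\theta=0$. Suppose that a barrier between $\mathcal K_-$ and $\mathcal K_+$ meets $D$. Since $\hat h\ge1$ at $\psi=0$, it contains points $z_1,z_2$ with $0<\psi<2\pi$ and with $\hat h=1-\eta$ and $\hat h=1-\eta/2$, respectively.

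Follow both points for $|s|\le\delta^{-1/4}$. The function $h(\cdot,\cdot,0)$ changes at the rate $O(\delta|s|+\delta^{10})$. Hence $\hat h$ changes by $O(\delta^{1/2}+\sigma)<\eta/10$. It follows that $z_1$ stays strictly inside the interval

$$
B=\{\psi\in(0,2\pi):\ \cos\psi\le1-0.8\eta\},
$$

while $z_2$ stays in $\cos\psi\le1-0.4\eta$.

When $z_2$ is outside $B$, we have $|y|\le\sqrt\eta$, while $dJ/ds$ has a fixed sign and a modulus of order $\sqrt\eta$. So $z_2$ enters $B$ in bounded time. Inside $B$,

$$
y^2/2\ge1-0.6\eta-\cos\psi\ge(1-\cos\psi)/4,
$$

and hence $|d\psi/ds|\ge\frac12\sin(\psi/2)$. Thus $z_2$ reaches one end of $B$ forward in time and the other end backward in time, within a time $O(\ln(1/\eta))\ll\delta^{-1/4}$. It must pass $z_1$, which contradicts Birkhoff's theorem.

Every barrier between $\mathcal K_\pm$ therefore passes above or below $D$. If it passes above, then $y\ge\sqrt{2(1-\eta-\cos\psi)}$ wherever the root is real. On the remaining interval, of length $O(\sqrt\eta)$, the Lipschitz bound gives $J\ge-C\sqrt\eta$. Integrating, and arguing in the same way below $D$, we find

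$$
I\ge\nu+Q_0-\xi\quad\text{(above)},\qquad I\le\nu-Q_0+\xi\quad\text{(below)}. \tag{15}
$$

*Step 4: The sea.* Let $\mathcal T_+$ be the pointwise infimum of the barriers passing above $D$, and $\mathcal T_-$ the supremum of those passing below. By the common Lipschitz bound, both are invariant graphs. Equations (11) and (15), together with the actions of $\mathcal K_\pm$, prove (b).

In each section, the area between $\mathcal T_\pm$ and $\mathcal K_\pm$ is $O(\xi)$, so their distance is $O(\sqrt\xi)$. At $\theta=\pi/2$ they lie near $J=\pm Q_0$. Hence $\mathcal T_+$ and $\mathcal T_-$ are disjoint there, and by invariance everywhere. By construction, no barrier lies between them.

Equation (14) gives $e=e_0+o(1)$ on $\mathcal K_\pm$. Since $e_0\le1$, we have $|y|\le2+o(1)$ in $Z$, which is the velocity bound in (a).

On $\mathcal T_\pm$ we have $\pm y\ge-o(1)$. Moreover, $\pm y$ exceeds a positive constant when $A\le1/2$, because $e_0\ge8/\pi^2$. The mean velocities on $\mathcal T_\pm$ thus lie on opposite sides of $1$, at distances of order $\nu$. The stroboscopic map is a twist map, since the $x$-derivative of the force is $O(\epsilon)$. Angenent's theorem completes (a).

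*Step 5: The velocity.* We have $v\,dx\,dv\,dt=\nu\,dJ\,d\psi\,dx$. Hence $1-1/\bar v$ is the average of $d\psi/dx$ over $Z$ in the measure $dJ\,d\psi\,dx$. The averaging transformation preserves this measure and adds a periodic function to $\psi$. It therefore leaves the average unchanged, and $1-1/\bar v=\nu\langle H_J\rangle_Z$.

Replacing $Z$ by the region between $\mathcal K_\pm$ changes $\langle H_J\rangle$ by $O(\xi)$. Integration over $J$, as in the sum rule of Ref. [10], gives

$$
1-\frac1{\bar v}=\frac\nu{2Q_0}\big\langle H|_{\mathcal K_+}-H|_{\mathcal K_-}\big\rangle_{\psi,\theta}+O(\nu\xi). \tag{16}
$$

The frequency $\Omega$ is uniformly continuous on $\max(A,1/2)\le e\le2$, with value zero on the separatrix. Solving (14) by the mean value theorem, we obtain

$$
H|_{\mathcal K_\pm}=e_0\pm\nu(1-e_0)\,\Omega(e_0,\theta)+o(\nu)+O(\xi).
$$

Inserting this into (16) proves (c). ∎

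The lower scale in (7) has a simple meaning. The windings create two waves with velocities $M/(M\pm1)$. By Step 4, both velocities lie between those of $\mathcal T_\pm$. When $M^2\epsilon$ is small, Lemma 1 instead places a barrier between them. The sea that joins the two resonances therefore forms at $\epsilon$ of order $M^{-2}$.

We now turn to the dependence on $M$ and $r$ at a fixed field. The field component along the torus makes the particle quiver, with an energy that varies with $\theta$. By Eq. (3), the drift velocity on a barrier must compensate for this variation, and in doing so it may run into a resonance. Put $\mu=qE/(m\omega^2a)$.

**Theorem 2.** *Fix $\mu>0$.*

*(a) Let $\beta\ne0$ and let $c_1>0$ be arbitrary. If $r/a$ is small enough and $Mr/a$ is large enough, there is no barrier with $c\le c_1$.*

*(b) For $\beta=0$ and $\mu>\sqrt2$, the same holds with $c_1=1$.*

*(c) For $\beta=0$ and any $\mu$, there is a finite set $F$ with the following property. Given a neighborhood of $F$, if $r/a$ is small enough and $M\ge M_0(r/a)$, every barrier with $c\le1/2$ has its level in that neighborhood.*

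*Proof.* Put $\kappa=\mu r/a$ and $b=\mu\sin\theta$. We argue by contradiction, using a sequence of barriers with $\kappa\to0$, $M\kappa\to\infty$, and levels converging to $c$. Now $f(x)$ denotes its limit $\cos\chi(x)$, and

$$
\ddot x=\big[b-\kappa f'(x)\cos\theta+o(\kappa)\big]\cos t .
$$

The $x$-derivative of the force is $O(\kappa)$, so slopes on the barrier obey $\dot\ell=O(\kappa)-\ell^2$. They cannot blow up, and hence $|V_x|\le C\sqrt\kappa$. It follows that $V_t=b\cos t+O\big(\sqrt\kappa(1+|V|)\big)$. Since the level is bounded, so is $V$, and $V=\langle V\rangle_t+b\sin t+o(1)$.

Equation (3) now gives $\langle V\rangle_t^2=2c-b^2/2+o(1)$, and in particular $c\ge\mu^2/4$. Using time reversal to fix the sign, we have

$$
V=\sqrt{2c-b^2/2}+b\sin t+o(1) \tag{17}
$$

uniformly on compact subsets of $0\le\theta<\pi/2$.

For (a) and (b), we choose positive integers $k,n$ and a value $b_*=\mu\sin\theta_*\in(0,\mu)$ such that

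$$
\frac{k^2}{2n^2}+\frac{b_*^2}4=c \tag{18}
$$

and $\hat f_n\,\mathsf J_k'(nb_*)\ne0$. Here $\hat f_n$ is a Fourier coefficient of $f$, and $\mathsf J_k$ is a Bessel function.

In case (a), $f$ grows faster than exponentially along the imaginary axis, so infinitely many $\hat f_n$ are nonzero. The corresponding fractions $k/n$ are dense. One of them just below $\sqrt{2c}$ gives $0<b_*<\min(\mu,k/n)$, and $\mathsf J_k'>0$ on $(0,k]$ [18]. In case (b) we have $1/2<c\le1$, and we take $k=n=1$. Then $b_*\le\sqrt2$, which is below the first zero $1.84\ldots$ of $\mathsf J_1'$.

Introduce

$$
\psi=x+b\cos t-\frac kn t,\qquad Y=\frac{v-b\sin t-k/n}{\sqrt\kappa},\qquad s=\sqrt\kappa\,t .
$$

Consider trajectories that start with bounded $Y$ and with $\theta\to\theta_*$. By first-order averaging, they approach solutions of $d^2\psi/ds^2=-U'(\psi)$ on bounded intervals of $s$, where

$$
U(\psi)=\cos\theta_*\,\big\langle f(\psi+kt/n-b_*\cos t)\cos t\big\rangle_t .
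$$

The $n$th Fourier coefficient of $U$ has modulus $|\hat f_n\mathsf J_k'(nb_*)\cos\theta_*|\neq0$. Being analytic and nonconstant, $U$ has a local minimum $\psi_0$ that is an isolated critical point.

Follow the curve $\psi=\psi_0$ on the barrier. By (17) and (18), $Y$ changes sign at a point with $\theta\to\theta_*$. Take this point, and the point of the barrier with the same $t$ and with $\psi=\psi_0+d$, for a small fixed $d>0$. The slope bound gives $|Y|\le Cd$ at the second point.

In the limit, the first trajectory rests at $\psi_0$ and the second oscillates around it. The two therefore cross for all late members of the sequence. This contradiction proves (a) and (b).

For (c) we need resonances of higher order. At fixed $r$, the limit $M\to\infty$ gives

$$
\ddot x=(b+g\sin x)\cos t,\qquad b=\mu'\sin\theta,\quad g=\mu'\frac ra\cos\theta,\quad \mu'=\frac{\mu a^2}{a^2+r^2}, \tag{19}
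$$

with $\theta$ a parameter. Let $k<n$ be odd and coprime. Write $x=\psi+kt/n-b\cos t+z(t)$, where $z$ has period $2\pi n$ and zero mean. For small $g$, solve $\ddot z=g\,\Pi[\cos t\sin x]$, where $\Pi$ removes the mean.

The mean action $S(\psi)$ of this path has derivative $g\langle\cos t\sin x\rangle$, so its critical points solve (19). Shifting time by $2\pi$ shows that $S$ has period $2\pi/n$. Its term of order $g^j$ is a trigonometric polynomial of degree at most $j$. Hence

$$
S'(\psi)=g^n\,\mathrm{Re}\big[\Gamma(b)\exp(in\psi)\big]+O(g^{n+1}),
$$

where $\Gamma$ is entire.

To see that $\Gamma(0)\neq0$, we keep only the highest harmonic at each order, as for the semistandard map [19]. For $w=iz$, this gives

$$
-\ddot w=\Lambda\,\Pi\big[\cos t\,\exp(ikt/n+w)\big],\qquad \Lambda=-\tfrac g2\exp(i\psi).
$$

All coefficients of the expansion in powers of $\Lambda$ and in Fourier modes are nonnegative. By induction, for $j\le n$ the term of order $\Lambda^{j-1}$ in the bracket contains every frequency $jk/n+l$, with $l=-j,-j+2,\dots,j$, with a positive coefficient. For $j=n$ and $l=-k$ this frequency is zero. Thus $\Gamma(0)\ne0$.

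Finitely many of the intervals $(k^2/2n^2,\ k^2/2n^2+\mu^2/4)$ cover $[\mu^2/4,1/2]$. Let $F$ consist of the values (18) for these fractions and for the finitely many zeros $b_*\in[0,\mu]$ of their functions $\Gamma$. If $c\le1/2$ and $c\notin F$, then (18) holds for some fraction with $\Gamma(b_*)\ne0$.

For small $r$ and $\theta$ near $\theta_*$, the function $S$ then has a nondegenerate maximum. This gives a smooth family $x_\theta(t)$ of solutions of (19), with $\dot x_\theta=k/n+b\sin t+O(r)$. Their second variation is negative in the periodic direction $\partial_\psi x$. Repeating this variation over many periods and cutting it off shows that they have conjugate points.

By (17), the curve defined by $x=x_{x/M}(t)$ and $v=\dot x_{x/M}(t)$ passes from below the barrier to above it. For $M$ large enough, the trajectory through the intersection has conjugate points as well. Its neighbors on the barrier then cross it, which is again impossible. ∎

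In case (a), Birkhoff's theorem shows that some trajectories run from any prescribed positive velocity to the opposite one, however weak the field. Theorem 1 is not affected, because it keeps $r/a$ fixed and lets the amplitude decrease with $M$.

## IV. Dynamics for Circular Polarization

In a rotating field all windings are equivalent, so the mechanism of Theorem 2 is absent. At large amplitude, on the other hand, the field rotates slowly compared with the motion in its potential well. Let $\phi=u/M-t$ be the angle relative to the well, and let $\phi_*=\arctan(r/a)$.

**Theorem 3.** *(a) For $\mathcal E\le\mathcal E_0$, every helix (1) has one barrier in $1/3<v<2/3$ and one in $-2/3<v<-1/3$.*

*(b) Let $\beta=0$, fix $r/a$, and let $\phi_*<\phi_1<\phi_2<\pi-\phi_*$. For each large $M$ and all $\mathcal E\ge\mathcal E_1(M)$, there is an invariant torus on which $\phi$ oscillates with amplitude between $\phi_1$ and $\phi_2$. Every trajectory inside it satisfies $|\phi|<\phi_2$ forever and has mean velocity exactly $M$.*

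*Proof.* Part (a) is Lemma 1 with $N=1$.

For (b), put $\delta=(\lambda/\mathcal ER)^{1/2}$ and $t=\delta s$. With the momentum $\delta v$, the Hamiltonian is

$$
h=\tfrac12(\delta v)^2+W,\qquad W=-\Big(1+\frac rR\cos u\Big)\cos\phi .
$$

At fixed $t$ we have $W=-\cos\phi+O(1/M)$ and

$$
\partial_\phi W=\sin\phi+\frac ra\sin u\cos\phi+O(1/M). \tag{20}
$$

This derivative does not vanish for $\phi_1\le|\phi|\le\phi_2$, because there $|\sin\phi|>(r/a)|\cos\phi|$. For energies in a compact subinterval of $(-\cos\phi_1,-\cos\phi_2)$, each level set at fixed $t$ is therefore a single regular closed curve.

As $M\to\infty$, the action of this curve divided by $M$ converges uniformly to that of a librating pendulum. So the energy, as a function of $I/M$, converges uniformly to a strictly concave function. For large $M$, the average $\langle e\rangle_t$ is thus not affine in $I$, and $\langle e_{II}\rangle_t\ne0$ near some $I_*$.

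Fix such an $M$. Lemma 2, with fixed $\eta$, with $\mathcal R=0$, and with $t$ as the slow phase, gives the torus for all small $\delta$. It bounds an invariant region in which $u/M-t$ is bounded, and this fixes the mean velocity. ∎

The secondary wells inside the main well satisfy $|\phi|\le\phi_*+O(1/M)$, by Eq. (20). The trapping tori enclose all of them and, on long helices, can be chosen with amplitudes arbitrarily close to this limit.

## V. Summary and Conclusion

We have proved both split-ups found numerically in Ref. [4], in the regimes stated above. For linear polarization, the directed seas have width $(8/\pi)\sqrt\epsilon$ to leading order, and their velocity is given by Eq. (9). The velocity plateau thus has a small positive slope, and this slope is the same for all helix shapes (1) when expressed in $\epsilon$.

The insensitivity to the winding number reported in Ref. [4] does not extend to long thin helices. Within the family (1), a threshold independent of the geometry exists for circular polarization and does not exist for linear polarization.

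The results have three limitations. First, we have not evaluated the constants, so the theorems do not certify the example $M=10$ of Ref. [4]. At $E=3$ that example has $\epsilon\approx0.07$ and $\delta\approx0.4$. The remainder in Eq. (9) is then uncontrolled, and the slight velocity deficit observed there is not explained by our formula.

Second, $\bar v$ is an average over the whole region $Z$, including any regular islands. We prove positive topological entropy, but not that the chaotic trajectories fill a positive volume.

Third, for uniform winding and $\mu\le\sqrt2$ we have not excluded barriers near the finitely many levels in $F$. Showing that this set can be taken empty would remove the split-up at every amplitude for long thin uniform helices as well.
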